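\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent{\sc #1:} }{\hfill$\Box$\par\medskip}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\cp}{\mathord{\cup}}

\title{A Short Proof of the Uniqueness Theorem\\ for Chern-Simons Observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

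\begin{document}
\maketitle

\begin{abstract}
In \cite{AS} Alekseev and Schomerus showed that the moduli algebra of the
Hamiltonian Chern-Simons theory has exactly one irreducible
$*$-representation, carried by the space of conformal blocks. We give a short
proof for any genus, any number of marked points, and Hopf as well as truncated
quasi-Hopf symmetry. Nested Wilson loops yield a projector onto a single state.
Partial traces of this projector yield all operators, and a count of dimensions
gives faithfulness. Modularity is used only to invert the $S$-matrix.
\end{abstract}

\section{Introduction}

The subject of this note is the moduli algebra, introduced in
\cite{AGS1,AGS2} as the algebra of observables of the Chern-Simons theory on a
surface with marked points. The main theorem of \cite{AS} classifies its
$*$-representations. We prove this theorem again, under the same assumptions
and without using any of the lemmas of \cite{AS}.

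The idea is as follows. The graph algebra acts on a sum of tensor products
$Z=Z_1\ot\dots\ot Z_n$ of irreducible representations. Place an auxiliary copy
of the dual $\bar Z$ next to $Z$. With Wilson loops around $\bar Z_1\ot Z_1$,
around $\bar Z_2\ot\bar Z_1\ot Z_1\ot Z_2$, and so on, one can force each of
these products to have trivial charge. By Schur's lemma only one state
survives, in which every $Z_k$ is paired with $\bar Z_k$. Every operator on $Z$
can be recovered from the projector onto this state by a partial trace.

Part I fixes the definitions and rewrites them in a form which is the same for
Hopf and quasi-Hopf algebras. The theorem is stated in Section 3 and proved in
Part II.

Several ingredients are borrowed. The representation spaces, and the way in
which loops and handles are put together, come from \cite{AA,AS}. The
projector onto trivial charge is Lickorish's encircling element \cite{Lic}.
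Its application to a single pair $\bar Z_1\ot Z_1$ underlies the graphical
proofs \cite{Har,GT} of M\"uger's factorization theorem \cite{Mue}. The map $e$
of Section 4.2 is the standard half-braiding of \cite{Izu,Mue}. Recovering
operators from a maximally entangled state is the teleportation trick
\cite{Tel,AC}, and deriving uniqueness from a projector of rank one goes back
to von Neumann \cite{vN}. Our contribution is to nest the projectors, so that
the whole surface is treated in one step.

\part{Background Review}

\section{The Quantized Moduli Space}

\subsection{The symmetry algebra}

We make the assumptions of \cite[Sections 3.1, 3.5]{AS}. Thus $\cG$ is a
semisimple ribbon Hopf or weak quasi-Hopf $*$-algebra with finitely many
irreducible representations $V^I$, all of them $*$-representations. The trivial
one is $V^0=\one$. The quantum dimensions $d_I$ are positive, and the matrix
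$s_{IJ}=(\tr_q^I\ot\tr_q^J)(R'R)$ is invertible. The ribbon element $v$ has a
central unitary square root $\kappa$, with eigenvalues $\kappa_I$, such that
the Clebsch-Gordan maps $C^a:V^I\ot V^J\to V^K$ can be normalized by
$C^aR'(C^b)^*=\delta_{ab}\,\kappa_I\kappa_J/\kappa_K$. Here $a$ labels the
irreducible summands and $K$ is the type of the summand $a$.

Let $\cC$ be the category of finite-dimensional $*$-representations of $\cG$.
As in \cite{AS}, tensor products carry the scalar product
\[
 \langle u,w\rangle=(u,\bar Rw),\qquad
 \bar R=R\,\Delta(\kappa)(\kappa^{-1}\ot\kappa^{-1}),
\]
and $\dagger$ denotes the corresponding adjoint. The normalization of the
$C^a$ and the identity $\Delta(v)=(R'R)^{-1}(v\ot v)$ give
$\bar R=\sum_a(C^a)^*C^a$ on $V^I\ot V^J$. So this is the scalar product for
which the Clebsch-Gordan decomposition is unitary, and
\begin{equation}\label{CG}
 (C^a)^\dagger=\frac{\kappa_I\kappa_J}{\kappa_K}\,R^{-1}(C^a)^* .
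\end{equation}
Reassociation is unitary by the (quasi-) Yang-Baxter equation, and the braiding
is unitary by the $*$-property of $R$. This is the usual unitary ribbon
structure on $\cC$, see \cite{Wen,CGP}.

We suppress associators, as the coherence theorem permits, and write $I$ for
$V^I$. The braiding is $\sigma_{X,Y}:X\ot Y\to Y\ot X$, the double braiding is
$Q_{X,Y}=\sigma_{Y,X}\sigma_{X,Y}$, and the twist is $\theta=v^{-1}$. The dual
of $X$ is $\bar X$, with $\bar{\bar X}=X$ and with cups
$\cp_X:\one\to\bar X\ot X$. Because the $d_I$ are positive, the duality is the
standard unitary one, so the caps may be taken to be $\cp_X^\dagger$. The
$q$-trace over the first tensor factor is
\[
 \tr_XF=(\cp_X^\dagger\ot1)(1_{\bar X}\ot F)(\cp_X\ot1).
\]
We use the elementary rules of ribbon categories \cite{Tur}, in particular
\begin{gather}
 \theta_{X\ot Y}=Q_{X,Y}(\theta_X\ot\theta_Y),\qquad
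 \theta_{\bar J}=\theta_J=\tr_J\sigma_{J,J},\qquad
 \tr_JQ_{J,K}=s_{JK}/d_K ,\label{rules}\\
 \cp_{X\ot Y}=(1_{\bar Y}\ot\cp_X\ot1_Y)\,\cp_Y,\qquad
 \tr_{\bar X}(\cp_X\cp_X^\dagger)=1_X .\label{zigzag}
\end{gather}

\subsection{The graph algebra $\cL_{g,m}$}

The algebra $\cL=\cL_{g,m}$ is generated by the entries of holonomy matrices
$M_\nu^I,A_i^I,B_i^I$. We group the holonomies into the ordered {\em blocks}
\[
 M_1,\ \dots,\ M_m,\ (A_1,B_1),\ \dots,\ (A_g,B_g).
\]
With $M,N$ standing for any holonomies, the relations of
\cite[Section 3.2]{AS} are
\begin{align*}
 \overset{1}{M}{}^IR\,\overset{2}{M}{}^J&=\textstyle\sum_a(C^a)^*M^KC^a,
   \qquad M^0=1,\\
 R^{-1}\overset{1}{A}{}_i^IR\,\overset{2}{B}{}_i^J
   &=\overset{2}{B}{}_i^JR'\overset{1}{A}{}_i^IR,\\
 R^{-1}\overset{1}{M}{}^IR\,\overset{2}{N}{}^J
   &=\overset{2}{N}{}^JR^{-1}\overset{1}{M}{}^IR
   \qquad\text{if the block of $M$ precedes that of $N$.}
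\end{align*}
The symmetry acts by conjugation, which makes $\cL$ an algebra in $\cC$ (with
infinite direct sums allowed a priori). For a quasi-Hopf algebra the same
formulas are read in $\cC$, that is, with reassociators inserted
\cite[Section 6]{AGS2}.

Let $\Mat(X,Y)=\Hom_\cC(X,Y\ot\cL)$ be the space of covariant matrices from $X$
to $Y$ with entries in $\cL$. For instance $M^I\in\Mat(I,I)$. Covariant
matrices can be multiplied and {\em amplified}, $F\mapsto1_T\ot F$. Morphisms of
$\cC$ are {\em constant} matrices. A representation of $\cL$ on an object $W$
turns $F\in\Mat(X,Y)$ into a morphism $X\ot W\to Y\ot W$. It respects products
and amplifications, and sends a constant $f$ to $f\ot1_W$. To give a
representation is to give images of the holonomies which obey the relations.

Put $\sM_\nu^I=\kappa_IM_\nu^I$, $\sA_i^I=\kappa_IA_i^I$ and
$\sB_i^I=\kappa_IB_i^I$. Each of these rescaled holonomies $x$ extends uniquely
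to a family $x^X\in\Mat(X,X)$ which is natural in $X\in\cC$. On $X\ot Y$ we set
\[
 x_{[1]}=\sigma_{X,Y}^{-1}(1_Y\ot x^X)\,\sigma_{X,Y},\qquad
 x_{[2]}=1_X\ot x^Y .
\]
In the earlier notation $x_{[1]}=R^{-1}\overset{1}{x}R$. Multiply the first
relation by $\kappa_I\kappa_JR^{-1}$ and use (\ref{CG}). The relations become
\begin{align}
 x_{[1]}x_{[2]}&=x^{X\ot Y},\qquad x^{\one}=1,\tag{F}\\
 \sA_{[1]}\sB_{[2]}&=\sB_{[2]}\,Q_{X,Y}\,\sA_{[1]}
   &&\text{for each block }(\sA,\sB),\tag{H}\\
 x_{[1]}y_{[2]}&=y_{[2]}x_{[1]}
   &&\text{if the block of $x$ precedes that of $y$.}\tag{E}
\end{align}

\subsection{The moduli algebra}

The invariants in $\cL$ form the algebra $\cA_{g,m}=\Mat(\one,\one)$. It
inherits a $*$-operation from the semi-direct product of $\cL$ and $\cG$, where
every holonomy obeys
\[
 (M^I)^*=\kappa^{-1}R\,(M^I)^{-1}R^{-1}\kappa .
\]
Here $\kappa$ and the second leg of $R$ lie in the semi-direct product. Consider
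a representation on $W\in\cC$. Since $M^I$ commutes with $\Delta(\kappa)$ and
$\kappa$ is central in $\cG$, the right hand side acts on $V^I\ot W$ as
$\bar R(M^I)^{-1}\bar R^{-1}$. The formula therefore says that
$(M^I)^\dagger=(M^I)^{-1}$. Thus {\em a representation in which all holonomies
are unitary morphisms restricts to a $*$-representation of $\cA_{g,m}$.}

With $[\sB,\sA^{-1}]=\sB\sA^{-1}\sB^{-1}\sA$, the holonomy around the boundary,
normalized as in \cite[Section 8.2]{AS}, is
\[
 \sM_0^J=\theta_J^{-2g}\,[\sB_g^J,(\sA_g^J)^{-1}]\cdots
 [\sB_1^J,(\sA_1^J)^{-1}]\;\sM_m^J\cdots\sM_1^J .
\]
Put $c_\nu^J=\tr_J\sM_\nu^J\in\cA_{g,m}$ for $\nu=0,\dots,m$.

\begin{defn} {\em (Moduli algebra)}
Let $\bI=(I_1,\dots,I_m)$ be the labels of the marked points, and let $I_0=0$.
The moduli algebra $\cM_{g,m}^{\bI}$ is the quotient of $\cA_{g,m}$ by the
relations $c_\nu^J=s_{JI_\nu}/d_{I_\nu}$ for all $J$ and all $\nu=0,\dots,m$.
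\end{defn}

\section{Summary of Results}

\subsection{The uniqueness theorem}

We need the objects and Hilbert spaces
\[
 \Re=\bigoplus_JJ\ot\bar J,\qquad
 \Im_g(\bI)=I_1\ot\dots\ot I_m\ot\Re^{\ot g},\qquad
 W_g^K(\bI)=\Hom_\cC(K,\Im_g(\bI)).
\]
In particular $W_g^0(\bI)$ is the space of invariant vectors in $\Im_g(\bI)$.

\begin{theo}\label{main} {\em (Alekseev-Schomerus \cite{AS})}
For all $g,m\geq0$ and all labels $\bI$, the graph algebra has a representation
on $\Im_g(\bI)$ whose restriction to invariants induces a $*$-isomorphism
\[
 \cM_{g,m}^{\bI}\;\cong\;\End\big(W_g^0(\bI)\big).
\]
Hence the moduli algebra has, up to unitary equivalence, a unique irreducible
$*$-representation, and this representation acts on $W_g^0(\bI)$.
\end{theo}

If $W_g^0(\bI)=0$, the statement means that the moduli algebra is zero.

\subsection{Comparison to other approaches}

The proof in \cite{AS} establishes irreducibility in three stages. For one loop
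it depends on the non-vanishing of a sum whose computation is not displayed.
Several loops are treated by induction. For a handle, part of the two-loop
algebra is embedded into the handle algebra and cyclic vectors are exhibited.
The argument is then adjusted for truncation.

For a factorizable Hopf algebra there is a structural proof \cite{AA,Fai}; see
also \cite{BFR}. One identifies the loop algebra with the Hopf algebra, the
handle algebra with the Heisenberg double, and the latter with a matrix
algebra. The Alekseev isomorphism then splits $\cL_{g,m}$ into a tensor product
of such factors. This works without semisimplicity. However, factorizability
has to be supplied as an input, and truncated symmetry algebras are not
covered.

For a modular category one can identify $\cL_{g,m}$-modules with factorization
homology \cite{BBJ} and compute the latter \cite{Tham,KT}. This route uses
excision and M\"uger's theorem. Finally, skein theory proves irreducibility for
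$SU(2)$ by means of the graph basis of the TQFT space \cite{BW}.

The proof below needs no factorization theorem, no splitting of the algebra,
no topological field theory and no basis of conformal blocks. It does not use
the positive functional of \cite{AGS1}, and it does not assume that ordered
monomials are linearly independent.

\part{Representations of the Moduli Algebra}

In Section 4 we write down the representation and check the relations. Section
5 shows that it is surjective, and then injective by counting. Theorem
\ref{main} is read off at the end.

\section{Loops, Handles and their Representations}

\subsection{The loop algebra}

Let $x^X\in\End(X\ot W)$ be natural in $X$. Naturality of
$\sigma_{X\ot W,Y}=(\sigma_{X,Y}\ot1_W)(1_X\ot\sigma_{W,Y})$ gives a second
expression for $x_{[1]}$ on $X\ot Y\ot W$,
\begin{equation}\label{slide}
 x_{[1]}=(1_X\ot\sigma_{W,Y})(x^X\ot1_Y)(1_X\ot\sigma_{W,Y})^{-1}.
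\end{equation}
Suppose that $x^X=\sigma_{W,X}\,e^X$, where the $e^X:X\ot W\to W\ot X$ form a
{\em half-braiding}. This means that they are natural in $X$, that $e^\one=1$,
and that $e^{X\ot Y}=(e^X\ot1_Y)(1_X\ot e^Y)$. Then (F) holds, because by
(\ref{slide})
\[
 x_{[1]}x_{[2]}=(1_X\ot\sigma_{W,Y})(\sigma_{W,X}\ot1_Y)(e^X\ot1_Y)(1_X\ot e^Y)
 =\sigma_{W,X\ot Y}\,e^{X\ot Y}.
\]
The choice $e^X=\sigma_{X,I}$ gives the unitary solution $\sM^X=Q_{X,I}$ of (F)
on $W=I$.

A morphism $F:X\ot Z\to Y\ot Z$ can be extended to a longer tensor product in
two ways, by $F\ot1_U$ and by
\[
 U\triangleright F=(\sigma_{U,Y}\ot1_Z)(1_U\ot F)(\sigma_{U,X}\ot1_Z)^{-1}:\quad
 X\ot U\ot Z\to Y\ot U\ot Z .
\]
Both operations preserve products, constants and amplifications; for
$\triangleright$ this follows from naturality and the hexagon identity. Hence
they preserve the relations and commute with partial traces. They also preserve
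unitarity. The hexagon identity further gives
$U'\triangleright(U\triangleright F)=(U'\ot U)\triangleright F$ and
\begin{equation}\label{double}
 Q_{X,U\ot Z}=(\sigma_{U,X}\ot1_Z)(1_U\ot Q_{X,Z})(\sigma_{X,U}\ot1_Z)
 =(U\triangleright Q_{X,Z})(Q_{X,U}\ot1_Z).
\end{equation}

\subsection{The handle algebra}

Fix $X$. For each $J$, decompose $X\ot J$ orthogonally into irreducibles by
isometries $\alpha:K\to X\ot J$, and bend two legs of each $\alpha$,
\[
 \alpha'=\sqrt{d_J/d_K}\;(1_{\bar K\ot X}\ot\cp_{\bar J}^\dagger)
 (1_{\bar K}\ot\alpha\ot1_{\bar J})(\cp_K\ot1_{\bar J}):\quad
 \bar J\to\bar K\ot X .
\]
Bending is a linear bijection $\Hom(K,X\ot J)\to\Hom(\bar J,\bar K\ot X)$ which
preserves the full $q$-trace of $\alpha^\dagger\beta$. So, for fixed $K$, the
$\alpha'$ are isometries which decompose $\bar K\ot X$ orthogonally. Therefore
\[
 e^X=\sum_{J,K,\alpha}\alpha^\dagger\ot\alpha':\quad
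 \bigoplus_J(X\ot J)\ot\bar J\;\longrightarrow\;\bigoplus_KK\ot(\bar K\ot X)
\]
is a unitary morphism $X\ot\Re\to\Re\ot X$. The sum does not depend on the
orthonormal bases chosen, and it is natural in $X$. Given $\beta:K\to Y\ot J$
and $\alpha:L\to X\ot K$, the isometries $\gamma=(1_X\ot\beta)\alpha$ decompose
$X\ot Y\ot J$, and $\gamma'=(\alpha'\ot1_Y)\beta'$. Hence $e$ is a
half-braiding.

\begin{prop}\label{handle} {\em (Representation of a handle)}
The unitary morphisms
\[
 \sA^X=\bigoplus_JQ_{X,J}\ot1_{\bar J},\qquad \sB^X=\sigma_{\Re,X}\,e^X
\]
of $X\ot\Re$ satisfy {\em (F)} and {\em (H)}. For irreducible $X$,
\begin{equation}\label{comm}
 \theta_X^{-2}\,\sB^X(\sA^X)^{-1}(\sB^X)^{-1}
 =\bigoplus_JJ\triangleright Q_{X,\bar J}.
\end{equation}
The component of $\tr_J\sB^J\in\End(\Re)$ from $\one\ot\one$ to $J\ot\bar J$ is
nonzero.
\end{prop}

\begin{pf}
Relation (F) holds by Section 4.1. For (H) we use (\ref{slide}), then move $Q$
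through $\alpha^\dagger$ by naturality, and finally use (\ref{double}):
\begin{align*}
 \sA_{[1]}\sB_{[2]}&=(1_X\ot\sigma_{\Re,Y})(\sA^X\ot1_Y)(1_X\ot e^Y)\\
 &=(1_X\ot\sigma_{\Re,Y}\,e^Y)\bigoplus_JQ_{X,Y\ot J}\ot1_{\bar J}
 \;=\;\sB_{[2]}\,Q_{X,Y}\,\sA_{[1]} .
\end{align*}
Next, (\ref{rules}) gives
$(\sA^X)^{-1}=\theta_X\bigoplus_J\theta_{X\ot J}^{-1}\ot\theta_{\bar J}$.
Moving the twists through $\alpha^\dagger$ and $\alpha'$ we find
\[
 e^X(\sA^X)^{-1}(e^X)^{-1}
 =\theta_X\bigoplus_K\theta_K^{-1}\ot\theta_{\bar K\ot X}
 =\theta_X^2\bigoplus_K1_K\ot Q_{\bar K,X}.
\]
Conjugation by
$\sigma_{K\ot\bar K,X}=(\sigma_{K,X}\ot1_{\bar K})(1_K\ot\sigma_{\bar K,X})$
turns $1_K\ot Q_{\bar K,X}$ into $K\triangleright Q_{X,\bar K}$. This proves
(\ref{comm}).

On $J\ot\one\ot\one$ the map $e^J$ equals $d_J^{-1/2}\,1_J\ot\cp_J$, so $\sB^J$
equals
$d_J^{-1/2}(\sigma_{J,J}\ot1_{\bar J})(1_J\ot\sigma_{\bar J,J}\cp_J)$. Its
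partial trace is $d_J^{-1/2}\theta_J\,\sigma_{\bar J,J}\cp_J\neq0$.
\end{pf}

\subsection{The graph algebra}

The object $\Im_g(\bI)$ has one tensor factor for each block, and we have
represented each block on its own factor. Write $\Im_g(\bI)=U\ot Z\ot U'$, where
$Z$ is the factor of the holonomy $x$, and put
\[
 \Lambda(x^X)=(U\triangleright x^X)\ot1_{U'} .
\]

\begin{prop} {\em (Representation of $\cL_{g,m}$)}
This defines a representation of $\cL_{g,m}$ on $\Im_g(\bI)$ in which all
holonomies are unitary.
\end{prop}

\begin{pf}
Unitarity, (F) and (H) are preserved by the extension. For (E), let $y$ act on
the factor $Z$, and let $U$ be the product of all earlier factors. A holonomy
$x$ of an earlier block acts on $U$. We may omit $U'$. With
$\rho=1_X\ot\sigma_{U,Y}\ot1_Z$, formula (\ref{slide}) and the definition of
$\triangleright$ give
\[
 \Lambda(x_{[1]})=\rho\,(x^X\ot1_{Y\ot Z})\,\rho^{-1},\qquad
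 \Lambda(y_{[2]})=\rho\,(1_{X\ot U}\ot y^Y)\,\rho^{-1}.
\]
These commute.
\end{pf}

From now on $\Lambda$ denotes the sum of these representations on
$W=\bigoplus_{\bI}\Im_g(\bI)$, and $n=m+2g$. The object $W$ is the direct sum of
the {\em words}
\[
 Z=Z_1\ot\dots\ot Z_n
 =I_1\ot\dots\ot I_m\ot J_1\ot\bar J_1\ot\dots\ot J_g\ot\bar J_g .
\]
Write $Z_{\leq k}=Z_1\ot\dots\ot Z_k$. For irreducible $X$, let
$q_k^X\in\End(X\ot W)$ act on each summand $X\ot Z$ as $Q_{X,Z_{\leq k}}\ot1$,
so that $q_0^X=1$. By (\ref{double}), $q_k^X(q_{k-1}^X)^{-1}$ acts as
$(Z_{\leq k-1}\triangleright Q_{X,Z_k})\ot1$. Together with (\ref{comm}) this
gives
\begin{equation}\label{qk}
 q_k^X(q_{k-1}^X)^{-1}=
 \begin{cases}
  \Lambda(\sM_k^X) & k\leq m,\\
  \Lambda(\sA_i^X) & k=m+2i-1,\\
  \theta_X^{-2}\,\Lambda(\sB_i^X)\Lambda(\sA_i^X)^{-1}\Lambda(\sB_i^X)^{-1}
    & k=m+2i .
 \end{cases}
\end{equation}
In particular
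\begin{equation}\label{flat}
 \Lambda(\sM_0^X)=q_n^X=Q_{X,W}.
\end{equation}

\section{The Graph Algebra and the Moduli Algebra}

\begin{theo}\label{graph} {\em (Structure of the graph algebra)}
For all $X,Y\in\cC$ the map
\[
 \Lambda:\Mat(X,Y)\longrightarrow
 \bigoplus_{\bI}\Hom_\cC\big(X\ot\Im_g(\bI),\,Y\ot\Im_g(\bI)\big)
\]
is bijective.
\end{theo}

The proof occupies the next three subsections.

\subsection{The nested projector}

Call a morphism $X\ot W\to Y\ot W$ {\em generated} if it can be obtained from
constants and from the represented holonomies by linear combinations, products
and amplifications. Generated morphisms lie in the image of $\Lambda$, and they
are closed under partial traces. An invertible element of a finite-dimensional
algebra has a polynomial in itself as its inverse, so they are also closed
under inverses. Since the holonomies are unitary, they are closed under
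adjoints. By (\ref{qk}), every $q_k^X$ is generated.

\begin{lemma}\label{bell}
For every word $Z$, the endomorphism $\cp_Z\cp_Z^\dagger$ of
$\bar Z\ot Z\subset\bar Z\ot W$, extended by zero, is generated.
\end{lemma}

\begin{pf}
Since $s$ is invertible, there are numbers $\lambda_X$, one for each
irreducible $X$, with $\sum_X\lambda_Xs_{XK}/d_K=\delta_{K,0}$. By
(\ref{rules}) and naturality, $\sum_X\lambda_X\tr_XQ_{X,T}$ is the projector
onto the trivial isotypic component of $T$, for any object $T$. By
(\ref{double}), the generated morphism
\[
 p_k^Y=\sum_X\lambda_X\tr_X\big[\sigma_{Y,X}\,(1_Y\ot q_k^X)\,\sigma_{X,Y}\big]
 \in\End(Y\ot W)
\]
therefore acts on $Y\ot Z'$, for each word $Z'$, by projecting
$Y\ot Z'_{\leq k}$ onto its trivial component.

Put $Y_k=\bar Z_k\ot\dots\ot\bar Z_1$, and define generated endomorphisms of
$Y_k\ot W$ by
\[
 P_0=1,\qquad P_k=p_k^{Y_k}\,(1_{\bar Z_k}\ot P_{k-1}).
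\]
We claim that $P_k$ vanishes on $Y_k\ot Z'$ unless the first $k$ letters of $Z$
and $Z'$ agree, and that in this case it projects $Y_k\ot Z_{\leq k}$
orthogonally onto the image of $\cp_{Z_{\leq k}}$.

Assume the claim for $k-1$, and let the first $k-1$ letters agree. Then
$1\ot P_{k-1}$ projects $Y_k\ot Z'_{\leq k}$ onto the copy of
$\bar Z_k\ot Z'_k$ embedded by $1\ot\cp_{Z_{\leq k-1}}\ot1$. Next, $p_k^{Y_k}$
projects onto the trivial component of this copy. By Schur's lemma that
component is zero unless $Z'_k=Z_k$. If $Z'_k=Z_k$ it is the image of
$\cp_{Z_k}$, which by (\ref{zigzag}) is embedded as the image of
$\cp_{Z_{\leq k}}$. This proves the claim. Thus $P_n$ is a positive multiple of
$\cp_Z\cp_Z^\dagger$.
\end{pf}

\subsection{Surjectivity}

A {\em state of type $Z$} is a morphism $\phi:\one\to U\ot Z\subset U\ot W$,
where $U$ is any object. Write $Z\sim Z'$ if $\psi\phi^\dagger$ is generated for
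all states $\psi$ of type $Z$ and $\phi$ of type $Z'$.

By duality, every state of type $Z$ has the form $(f\ot1_Z)\cp_Z$ with a
constant $f:\bar Z\to U$. So Lemma \ref{bell} gives $Z\sim Z$. Taking adjoints
and products, we see that $\sim$ is an equivalence relation.

Suppose that a generated $T\in\End(W)$ has a nonzero component $t:Z'\to Z$.
Then $\chi=(1_{\bar Z'}\ot t)\cp_{Z'}$ is a nonzero state of type $Z$, and
\[
 (\psi\chi^\dagger)\,(1_{\bar Z'}\ot T)\,(\cp_{Z'}\phi^\dagger)
 =(\chi^\dagger\chi)\;\psi\phi^\dagger,\qquad\chi^\dagger\chi>0 .
\]
The three factors on the left are generated, so $Z\sim Z'$. Apply this to
$T=\tr_J\Lambda(\sB_i^J)$, which acts as $\tr_J\sB^J$ on the $i$-th factor $\Re$
and as the identity on the others. By Proposition \ref{handle}, the class of a
word does not change when a label $J_i=0$ is replaced by $J$. Hence all words
in one $\Im_g(\bI)$ are equivalent.

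Now let $Z,Z'$ be words in the same $\Im_g(\bI)$, and let $F:X\ot Z'\to Y\ot Z$
be any morphism. Put $U=\overline{X\ot Z'}$. Then $\phi=\cp_{X\ot Z'}$ is a state
of type $Z'$ and $\psi=(1_U\ot F)\phi$ is a state of type $Z$. By
(\ref{zigzag}),
\[
 F=\tr_U(\psi\phi^\dagger).
\]
So $F$ is generated, and the map in Theorem \ref{graph} is surjective.

\subsection{Injectivity}

It suffices to know that ordered monomials span the graph algebra. We give the
usual argument in a form which allows for truncation.

\begin{lemma}\label{span}
As an object of $\cC$, the algebra $\cL_{g,m}$ is a quotient of $\Re^{\ot n}$.
\end{lemma}

\begin{pf}
For $F\in\Mat(X,Y)$ let $\langle F\rangle\subset\cL$ be the span of its
entries, that is, the image of the corresponding morphism
$\bar Y\ot X\to\cL$. It does not change when $F$ is multiplied by invertible
constants. If $\tau$ is one of the crossings $\sigma_{Y,X}$ and
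$\sigma_{X,Y}^{-1}$, then
\begin{equation}\label{entries}
 \big\langle(1_X\ot y^Y)\,\tau\,(1_Y\ot x^X)\big\rangle
 =\langle y^Y\rangle\,\langle x^X\rangle .
\end{equation}
Indeed, the entries on the left are given by the composition
\[
 \bar Y\ot\bar X\ot Y\ot X\xrightarrow{\ 1\ot\tau'\ot1\ }
 (\bar Y\ot Y)\ot(\bar X\ot X)\longrightarrow\cL\ot\cL\longrightarrow\cL .
\]
Here $\tau'$ is obtained from $\tau$ by bending the $X$-strand. It is again a
crossing, and therefore invertible.

For a holonomy $x$ put $\cL_x=\sum_I\langle x^I\rangle$. This is a quotient of
$\bigoplus_I\bar I\ot I\cong\Re$ which contains $1$ and every
$\langle x^X\rangle$. Up to invertible constants, each product in (F), (H) and
(E) is of the form in (\ref{entries}). Hence $\cL_x\cL_x=\cL_x$ and
$\cL_x\cL_y=\cL_y\cL_x$. So $\cL$ is the product of the $n$ subobjects $\cL_x$.
\end{pf}

By duality, the target of the map in Theorem \ref{graph} is isomorphic to
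$\Hom_\cC(X,Y\ot E)$, where
\[
 E=\bigoplus_{\bI}\Im_g(\bI)\ot\overline{\Im_g(\bI)}
 \;\cong\;\Re^{\ot m}\ot(\Re\ot\bar\Re)^{\ot g}\;\cong\;\Re^{\ot n}.
\]
We have reordered the factors with the braiding and used $\bar\Re\cong\Re$. By
Lemma \ref{span} and semisimplicity, the dimension of
$\Mat(X,Y)=\Hom_\cC(X,Y\ot\cL)$ is at most that of the target. The map is
surjective, so it is bijective. Theorem \ref{graph} is proved.

\subsection{The moduli algebra $\cM_{g,m}^{\bI}$}

\begin{pf}[Proof of Theorem \ref{main}]
Take $X=Y=\one$ in Theorem \ref{graph}. Since the holonomies are unitary, we
obtain a $*$-isomorphism
\[
 \cA_{g,m}\;\cong\;\bigoplus_{K_1,\dots,K_m}\End_\cC\big(\Im_g(K_1,\dots,K_m)\big)
 \;=\;\bigoplus_{K_0,K_1,\dots,K_m}\End\big(W_g^{K_0}(K_1,\dots,K_m)\big).
\]
On the summand $(K_0,\dots,K_m)$ the element $c_\nu^J$ is the scalar
$s_{JK_\nu}/d_{K_\nu}$. For $\nu\geq1$ this follows from (\ref{rules}) and the
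definition of $\Lambda(\sM_\nu)$, and for $\nu=0$ from (\ref{rules}) and
(\ref{flat}). No two columns of $s$ are proportional. Therefore the scalars
\[
 s_{JK_\nu}/d_{K_\nu}-s_{JI_\nu}/d_{I_\nu}
\]
vanish for all $J$ and $\nu$ exactly when $(K_0,\dots,K_m)=(0,I_1,\dots,I_m)$.
The ideal which defines $\cM_{g,m}^{\bI}$ is thus the sum of all the other
summands, and the quotient is $\End(W_g^0(\bI))$. The algebra of all operators
on a nonzero finite-dimensional Hilbert space has only one irreducible
$*$-representation up to unitary equivalence.
\end{pf}

\section{Comments}

\subsection{Truncation}

Dimensions were counted only in spaces of morphisms, so the identity
$\dim(V^I\ot V^J)=\dim V^I\dim V^J$ was never needed. Theorem \ref{graph} says
that $\cL_{g,m}\cong\bigoplus_{\bI}\Im_g(\bI)\ot\overline{\Im_g(\bI)}$ as an
algebra in $\cC$. For a Hopf algebra the summands are the full matrix algebras
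of the spaces $\Im_g(\bI)$, and one recovers the irreducibility and
faithfulness statements of \cite[Section 8.1]{AS}. For a truncated tensor
product the summands can be smaller than these matrix algebras, in agreement
with \cite[Section 10.1]{AS}.

\subsection{Further remarks}

In our model of a handle the holonomy $A$ is diagonal, whereas $B$ is diagonal
in \cite{AS}. By the uniqueness in Theorem \ref{main}, the resulting
representations of the moduli algebra are equivalent.

Theorem \ref{main} implies that every $*$-automorphism of the moduli algebra is
implemented by a unitary element, unique up to a phase. This is the starting
point for the projective representation of the mapping class group in
\cite[Section 9]{AS}. The explicit formula for Dehn twists and the comparison
with the Reshetikhin-Turaev representation are separate results, which we have
not treated here.

\end{document}
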